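\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\tU{\widetilde{\mathcal{U}}}
\def\fn{\mathfrak{n}}
\def\sP{\mathsf{P}}
\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}
\def\uHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
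\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\BT}{BT}

\begin{document}

\title[Splitting the Hodge-Newton filtration]{On the splitting of the Hodge-Newton filtration for $p$-divisible groups with additional structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge-Newton filtration of a $p$-divisible group with additional structures is known to split over a perfect residue field. We prove that it splits over a faithfully flat cover of the whole base. Its splittings form a torsor under an iterated extension of Tate modules of formal $p$-divisible groups, and this torsor and the graded pieces classify the group. The base is any $p$-adic ring, and the endomorphisms may be ramified and non-commutative. Over a valuation ring, every splitting on the generic fiber extends, and this property characterizes contact with the Hodge polygon. We deduce a Serre-Tate theory for Hodge-Newton decomposable Rapoport-Zink spaces. We also prove the splitting theorem for all reductive groups over $\Z_p$, at every truncation level.
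\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is motivated by the local structure of Shimura varieties along their non-basic Newton strata. For an ordinary $p$-divisible group, Serre-Tate theory makes two assertions: the slope filtration lifts to every deformation, and the resulting extensions are parametrized by a formal torus. The Hodge-Newton filtration extends the first assertion to many other strata, for example to all non-basic strata of the unitary Shimura varieties of \cite{BW}. Our aim is to prove the second assertion in the same generality.

The Hodge-Newton decomposition is due to Katz \cite{Ka}, and its group-theoretic form to Kottwitz \cite{Ko}. Mantovan and Viehmann \cite{MV} lifted it to a filtration in mixed characteristic. Shen \cite[Theorem 1.1]{Sh} constructed the filtration over a valuation ring $O_K$, for unramified EL and PEL structures, whenever a break point of the Newton polygon lies on the Hodge polygon. He also showed that it splits over the perfect residue field. Marrama \cite{Mar} allowed ramified endomorphisms, and Hong \cite{Ho} considered unramified data of Hodge type. These theorems produce the filtration. We determine which extensions of the graded pieces occur, and where they split.

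Let $F|\Q_p$ be any finite extension, of degree $d$, with ring of integers $O$. Let $\Lambda$ be a hereditary $O$-order in a central simple $F$-algebra $B$ of dimension $s^2$. The case of \cite{Sh} is $\Lambda=O$ with $F$ unramified. Let $E|\Q_p$ be a finite extension containing all conjugates of $F$. A \emph{signature} is a family $\mu=(n;(r_\tau)_{\tau:F\to E})$ of integers with $0\le r_\tau\le n$. Its Hodge polygon is
\[\Hdg_\mu(m)=\frac1d\sum_\tau\min(m,r_\tau),\qquad 0\le m\le n.\]
We consider $p$-divisible groups $H$ of height $dn$ with an action of $\Lambda$ of signature $\mu$ (the EL case), and possibly a polarization $\lambda$ inducing an involution $*$ of $\Lambda$ (the PEL case); see Definition \ref{def}. Newton polygons are concave and are rescaled to $[0,n]$, and $\mu_{p^\infty}$ has slope $1$. Fix integers $0=m_0<m_1<\dots<m_t=n$, with $m_i+m_{t-i}=n$ in the PEL case. Our basic assumption is:

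\medskip
\noindent(HN): \emph{at every geometric point of characteristic $p$, and for $0<i<t$, the point $(m_i,\Hdg_\mu(m_i))$ is a break point of the Newton polygon of $H$.}
\medskip

\noindent The Newton polygon need not be constant. In the PEL case we also assume:

\medskip
\noindent(P): \emph{$p\neq2$; or $F|F^{*=1}$ is unramified quadratic; or $\Lambda=O$, $*=1$ and $\lambda^\vee=-\lambda$.}
\medskip

\noindent This covers all the cases of \cite{Sh}, for every $p$. It cannot simply be omitted (Remark \ref{rem}).

A \emph{Hodge-Newton filtration} is a chain $0=H_0\subset\dots\subset H_t=H$ of $\Lambda$-stable $p$-divisible subgroups, where $H_i$ has height $dm_i$ and dimension $d\Hdg_\mu(m_i)$. Put $H^i=H_i/H_{i-1}$ and $\gr H=\bigoplus H^i$. Let $\mu^i$ be the signature
\[\mu^i=\big(m_i-m_{i-1};\ \min(m_i,r_\tau)-\min(m_{i-1},r_\tau)\big).\]
Let $\Spl(H)$ be the sheaf of \emph{splittings}: filtered isomorphisms $\gr H\to H$ that respect the additional structures and induce the identity on the graded pieces. The sheaf of groups $\cU=\Spl(\gr H)$ acts on it.

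\begin{theorem}\label{A}
Let $R$ be a $p$-adically complete $O_E$-algebra. Let $H$ be a $p$-divisible group with additional structures over $R$, of signature $\mu$, satisfying (HN). Then $H$ has a unique Hodge-Newton filtration. It is self-dual in the PEL case, and $H^i$ has signature $\mu^i$. Moreover:
\begin{enumerate}
\item There is a central filtration $\cU=\cU_1\supset\dots\supset\cU_t=1$ such that $\cU_a/\cU_{a+1}$ is the Tate module $T_p\cT_a$ of a formal $p$-divisible group $\cT_a$ over $R$.
\item $\Spl(H)$ is an fpqc torsor under $\cU$. Modulo each power of $p$, it is represented by a faithfully flat universal homeomorphism onto the base. If $R$ is a perfect $\mathbb F_p$-algebra, there is exactly one splitting.
\item The functor $H\mapsto(\gr H,\Spl(H))$ is an equivalence from the groupoid of such $H$ to the groupoid of pairs formed by a graded object and a torsor under its group $\cU$.
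\end{enumerate}
\end{theorem}

In (3), a \emph{graded object} is a sum $\bigoplus H^i$ where $H^i$ has signature $\mu^i$ and, at every point, all slopes of $H^i$ exceed all slopes of $H^{i+1}$. In the PEL case it carries a polarization pairing $H^i$ with $H^{t+1-i}$.

Over a valuation ring we obtain a statement at every finite level, with no bound on the ramification. It also shows that the contact condition is exactly what is needed.

\begin{theorem}\label{B}
Let $K|\Q_p$ be complete for a rank one valuation, and let $C=\widehat{\overline K}$. Let $H$ be a $p$-divisible group with $\Lambda$-action over $O_K$. Let $0\ne X\subsetneq H$ be a $\Lambda$-stable $p$-divisible subgroup, and let $Y=H/X$. The following are equivalent.
\begin{enumerate}
\item The point $\frac1d(\mathrm{ht}\,X,\dim X)$ lies on the Hodge polygon of $H$.
\item For every complete extension $K'|K$ and every $1\le a\le\infty$, each $\Lambda$-linear section of $H[p^a]\to Y[p^a]$ over $K'$ extends to $O_{K'}$.
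\item Each $\Lambda$-linear section of $T_pH(C)\to T_pY(C)$ comes from a section of $H\to Y$ over $O_C$.
\end{enumerate}
\end{theorem}

The proofs do not use Harder-Narasimhan theory. We use the classification of $p$-divisible groups by sheared displays, due to Hoff and Lau \cite{HL}. The linear maps between two displays do not form a display in general. We show that the $\Lambda$-linear maps from the display of $Y$ to that of $X$ do form one when the contact condition holds. The obstruction to splitting then lies in the cokernel of $\varphi_1-1$ on this display, and so it vanishes locally. In the ramified case the difficulty is that $\Lie H$ is not projective over $O\otimes R$. We overcome it by comparing an upper bound for a rank, coming from characteristic zero, with a lower bound coming from the slopes.

Our main application is to the Rapoport-Zink space $\cM$ of a group $\Sigma$ satisfying (HN). Let $\cP$ be the Rapoport-Zink space of the Levi subgroup, and let $\tU$ be the sheaf of unipotent self-quasi-isogenies of $\Sigma$ (see section 6).

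\begin{theorem}\label{C}
We have $\cM\simeq\cU\backslash(\cP\times\tU)$. The morphism $\gr:\cM\to\cP$ factors as
\[\cM=\cM_{t-1}\to\dots\to\cM_1\to\cM_0=\cP,\]
where $\cM_a\to\cM_{a-1}$ is a torsor under $\cT_a$, and $\cM_1=\cT_1$. In particular, if $t=2$, then $\cM$ is a formal $p$-divisible group over $\cP$.
\end{theorem}

Finally, Theorem \ref{D} proves the splitting theorem for every reductive group over $\Z_p$ with a minuscule cocharacter, at every truncation level. It uses the apertures of Gardner and Madapusi \cite{GM}. We do not treat parahoric groups beyond the EL and PEL cases.

We now compare with earlier work. In the $\mu$-ordinary case, where the two polygons coincide, the structure of the deformation space was found by Moonen \cite{Mo}, whose cascades are the model for Theorem \ref{C}; see also \cite{SZ,Ho,MY}. Mantovan \cite{Man} introduced the spaces of filtered groups and of splittings of $H[p^a]$, and showed that the former are fibered in balls over $\cP$. The internal Hom $p$-divisible group over a perfect field, and the group $\tU$, come from Chai and from Caraiani-Scholze \cite[\S4]{CS}. The first assertion of Theorem \ref{C} is an integral form of the product decompositions proved on the generic fiber, at infinite level, by Hansen \cite{Ha} and Gaisin-Imai \cite{GI}. The equivalence of (1) and (3) in Theorem \ref{B} can also be read off from the classification over $O_C$ in \cite{SW}. We need the existence of the filtration over a general base as a preliminary step, and we prove it by adapting Katz's method.

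Section 2 reviews sheared displays. Section 3 studies the Hodge filtration at a contact point. Section 4 constructs the Hodge-Newton filtration, and section 5 proves Theorems \ref{A} and \ref{B}. Section 6 treats Rapoport-Zink spaces, and section 7 treats reductive groups.

\section{Sheared displays}

All sheaves are fpqc sheaves on rings in which $p$ is nilpotent. Over a $p$-adically complete ring $R$, $p$-divisible groups and finite locally free schemes are the same as compatible systems over the rings $R/p^a$. So we assume that $p$ is nilpotent in $R$, unless we say otherwise. A \emph{point} of $R$ is a homomorphism to an algebraically closed field $k$.

We call $R$ \emph{semiperfect} if Frobenius is surjective on $R/p$. Semiperfect rings are stable under tensor products, and every $R$ has a faithfully flat semiperfect algebra. A sheaf is therefore determined by its values on them.

Let $R$ be semiperfect, and let $S={}^sW(R)$ be its ring of sheared Witt vectors. We use the following facts from \cite[\S\S1.2, 2]{HL}. The ring $S$ is a derived $p$-complete $\delta$-ring, functorial in $R$; we write $\sigma$ for its Frobenius. There is a homomorphism $S\to W(R)$ whose kernel has square zero, and it is bijective if $R$ is perfect. There is an injective modified Verschiebung $\tilde V$, whose image is an ideal $I$ with $S/I=R$. Finally, $\sigma\tilde V$ is multiplication by an element $\tilde p$ with $\tilde p-p$ nilpotent. Put $\xi=\tilde V(1)$.

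With the standard properties of derived complete rings \cite[More on Algebra]{St}, these facts give the following.
\begin{itemize}
\item[(S1)] For $x\in I$, the element $x^p\equiv\sigma(x)$ is nilpotent modulo $p$. So $\ker(S\to R_{\rm red})$ is the radical of $pS$, and $S$ is henselian along it. In particular, every maximal ideal of $S$ comes from a point of $R$.
\item[(S2)] The map $S\to W(R_{\rm red})$ is surjective, because it is so modulo $p$. Let $\fn$ be its kernel. For $x\in\fn$ and $j\gg0$ we have $\sigma^j(x)\in pS\cap\fn=p\fn$. Hence $\sigma^j(x)\to0$ $p$-adically.
\item[(S3)] The ideal $J=\bigcap p^jS\subset\fn$ is derived $p$-complete, $J^2=0$, and $S/J$ is $p$-adically complete.
\end{itemize}

A (sheared) \emph{display} over $R$ is a quadruple $(P,Q,\varphi,\varphi_1)$. Here $P$ is a finite projective $S$-module, and $IP\subset Q\subset P$ is a submodule with $P/Q$ projective over $R$. The maps $\varphi:P\to P$ and $\varphi_1:Q\to P$ are $\sigma$-linear, $\varphi_1(\tilde V(a)x)=a\varphi(x)$, and $\varphi_1(Q)$ generates $P$.

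\begin{theorem}[{\cite[Theorems A, B and \S1.3]{HL}}]\label{HL}
For semiperfect $R$ there is an equivalence of exact categories between displays and $p$-divisible groups, compatible with base change. If $H$ corresponds to $(P,Q,\varphi,\varphi_1)$, then $\Lie H=P/Q$, and there is an exact sequence of sheaves
\[0\to T_pH\to\widetilde Q\xrightarrow{\varphi_1-1}\widetilde P\to0,\]
where $\widetilde P$ and $\widetilde Q$ are defined by base change of displays. Over a perfect field, $P$ is the covariant Dieudonn\'e module, $Q=VP$ and $\varphi_1=V^{-1}$.
\end{theorem}

We write $P_H,Q_H$ for the modules attached to $H$. The slopes of $H$ at a point are those of $V$. The modules $D(H)=P/IP$ and $\Fil=Q/IP$ are defined over any $R$, by descent.

\begin{lemma}\label{Phi}
Given two displays and a linear map $f:P\to P'$ with $f(Q)\subset Q'$, there is a unique linear map $\Phi(f):P\to P'$ such that $\Phi(f)\varphi_1=\varphi_1'f$. The operation $\Phi$ is $\sigma$-linear and commutes with composition and base change. The map $f$ is a morphism of displays if and only if $\Phi(f)=f$. For any linear $g:P\to P'$ we have $\Phi(\tilde V(a)g)=a\Phi(\xi g)$.
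\end{lemma}
\begin{proof}
By (S1) we can write $P=L\oplus T$ with $Q=L\oplus IT$. The linearization of $\varphi_1|_L\oplus\varphi|_T$ is surjective, hence bijective. So we may define $\Phi(f)$ by $\varphi_1(x)\mapsto\varphi'_1(fx)$ for $x\in L$ and $\varphi(x)\mapsto\varphi'(fx)$ for $x\in T$. It has the required property on $L$ and on $IT$. The other assertions follow because $\varphi_1(Q)$ generates $P$ and $\varphi(x)=\varphi_1(\xi x)$.
\end{proof}

\begin{lemma}\label{nil}
Let $\Theta$ be a $\sigma$-linear endomorphism of a finite projective $S$-module $Z$. Assume that at every point, all slopes of $\Theta$ on $Z\otimes W(k)$ are positive. Then $1-\Theta$ is bijective on $Z$ and on $JZ$.
\end{lemma}
\begin{proof}
Let $h$ bound the rank of $Z$. Then $\Theta^h$ vanishes on each $Z\otimes k$. By (S1), $\Theta^h(Z)\subset\mathfrak aZ$ for a finitely generated ideal $\mathfrak a$ that is nilpotent modulo $p$. As $\sigma$ lifts Frobenius, we get $\Theta^j=p\Theta'$ for some $j$ and some $\sigma^j$-linear $\Theta'$. Let $M$ be $Z$ or $JZ$. Then $1-p\Theta'$ induces the identity on $M/pM$ and on $M[p]$. Since $M$ is derived $p$-complete, $1-\Theta^j$ is bijective on $M$. Hence so is $1-\Theta$.
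\end{proof}

\section{Polygons and Hodge filtrations}

From now on, base rings are $O_E$-algebras, and $\Lambda\otimes A$ means $\Lambda\otimes_{\Z_p}A$. A \emph{filtered module} over $A$ is a finite projective $\Lambda\otimes A$-module $D$ with a $\Lambda$-stable $A$-direct summand $\Fil$.

If $\Lambda$ acts on $H$, then $(D(H),\Fil)$ is a filtered module. Indeed, $\Lambda\otimes W(k)$ is hereditary, so $D(H)\otimes k$ is projective at each point. Projectivity of $D(H)$ follows by lifting idempotents to the henselized local rings and applying Nakayama's lemma; compare \cite[3.23]{RZ}. In the same way, (S1) shows that $P_H$ is projective over $\Lambda\otimes S$.

\begin{definition}\label{def}
A filtered module over a $p$-torsion free ring $A$ has \emph{signature} $\mu$ if, over $A[1/p]$, the $\tau$-eigenspaces of $D$ and $D/\Fil$ have ranks $n$ and $r_\tau$. A $p$-divisible group $H$ over $R$ with an action $\iota$ of $\Lambda$ has \emph{signature} $\mu$ if, after a faithfully flat extension of $R$, $(D(H),\Fil)$ is a base change of such a filtered module.

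In the PEL case we assume $r_\tau+r_{\tau*}=n$. A \emph{polarization} is an isomorphism $\lambda:H\to H^\vee$ with $\lambda\iota(b)=\iota(b^*)^\vee\lambda$ and $\lambda^\vee=\pm\lambda$, for a fixed sign.
\end{definition}

\begin{remark}\label{sign}
The signature condition says that $\Fil$ lies in the flat local model of the EL datum. If $\Lambda=O$ is unramified, it says that $(\Lie H)_\tau$ has rank $r_\tau$, which is the Kottwitz condition. If $R$ is $p$-adically complete and $p$-torsion free, and $H$ has height $dn$, it holds as soon as $(\Lie H)[1/p]_\tau$ has rank $r_\tau$ for all $\tau$.

In particular, every $H$ with $\Lambda$-action over $O_K$ has a signature over $O_{KE}$, and this defines its Hodge polygon. The Hodge-Newton filtration is unique, and the other assertions of Theorems \ref{A} and \ref{two} are fpqc local. So these theorems apply over $O_K$ even when $K$ does not contain $E$.

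Signatures add in direct sums, since $A\otimes_{O_E}A'$ is $p$-torsion free when $A$ and $A'$ are.
\end{remark}

Fix $0<m<n$, and put
\[r'_\tau=\min(m,r_\tau),\qquad r''_\tau=r_\tau-r'_\tau,\qquad \delta=\sum r'_\tau=d\Hdg_\mu(m),\qquad\delta''=\sum r''_\tau.\]
Since $r'_\tau r''_\tau=mr''_\tau$, we have
\begin{equation}\label{kappa}
\kappa:=s^{-2}\sum_\tau r'_\tau(n-m-r''_\tau)=s^{-2}\big((n-m)\delta-m\delta''\big).
\end{equation}

\begin{proposition}\label{lin}
Let $H$ have signature $\mu$ over $R$, and let $D'$ be a $\Lambda\otimes R$-direct summand of $D=D(H)$. Assume that at each point, $D'\otimes k=D(X)$ for a $\Lambda$-stable $p$-divisible subgroup $X\subset H_k$ of height $dm$ and dimension $\delta$. Put $D''=D/D'$ and $\Fil'=\Fil\cap D'$, and let $\Fil''$ be the image of $\Fil$ in $D''$.
\begin{enumerate}
\item $(D',\Fil')$ and $(D'',\Fil'')$ are filtered modules. They satisfy the signature conditions $(m;r'_\tau)$ and $(n-m;r''_\tau)$.
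\item Every $\Lambda\otimes R$-linear map $D'\to D''$ sends $\Fil'$ into $\Fil''$.
\item The natural map
\[\rho:\Hom_{\Lambda\otimes R}(D'',D')\to\Hom_R(\Fil'',D'/\Fil')\]
has projective cokernel, and its image has rank $\kappa$.
\item The map $D\to D''$ has a $\Lambda\otimes R$-linear section sending $\Fil''$ into $\Fil$.
\item At each point, $N=\Hom_{\Lambda\otimes W(k)}(P_{H_k/X},P_X)$ satisfies $VNV^{-1}\subset N$.
\end{enumerate}
\end{proposition}
\begin{proof}
A $\Lambda\otimes R$-linear section $e$ of $D\to D''$ sends $\Fil''$ into $D'+\Fil$. So it induces a $\Lambda$-linear map $g_e:\Fil''\to D'/\Fil'$, and (4) says that $g_e$ lies in the image of $\rho$. Thus all the assertions are fpqc local.

We may therefore assume that $(D,\Fil)$ comes from a $p$-torsion free ring $A$ as in Definition \ref{def}. The idempotents of $\End_{\Lambda\otimes A}(D)$ form a smooth affine $A$-scheme. Replacing $A$ by its coordinate ring, we may assume that $D'$ also comes from $A$. We work over $A$, and shrink $\Spec A$ freely around the image $z$ of a given point of $R$. In particular, we may assume that $D'$ has rank $m$ over $O\otimes A$.

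We use the following observation twice.

\smallskip
\noindent$(*)$ \emph{Let $u$ be a map of finite projective $A$-modules. If $\wedge^{c+1}u=0$ over $A[1/p]$ and $u$ has rank $\ge c$ at $z$, then near $z$ its cokernel is projective and its image has rank $c$.}
\smallskip

\noindent Indeed, $\wedge^{c+1}u=0$ over $A$, and some minor of size $c$ is invertible near $z$.

First take $u:D'\to D/\Fil$. Over $A[1/p]$, it is a sum of maps $u_\tau$ from a module of rank $m$ to a module of rank $r_\tau$. So $\wedge^{\delta+1}u=0$ there. At $z$ its image is $\Lie X$, of dimension $\delta$. By $(*)$, the cokernel of $u$ is projective, and each $u_\tau$ has rank exactly $r'_\tau$. Hence $\Fil'=\ker u$ and $D''/\Fil''=\mathrm{coker}\,u$ commute with base change, and (1) follows. Over $A[1/p]$, for each $\tau$ we have $\Fil'_\tau=0$ or $\Fil''_\tau=D''_\tau$. This proves (2) over $A[1/p]$, hence over $A$, hence after base change to $R$.

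Next take $u=\rho$. The algebra $\Lambda\otimes A[1/p]$ is separable over $A[1/p]$. So after inverting $p$, the image of $\rho$ consists of all $\Lambda$-linear maps $\Fil''\to D'/\Fil'$. It is then projective of rank $\kappa$.

At $z$, an element of $N$ respects the Hodge filtrations if and only if it lies in $N^1=N\cap VNV^{-1}$. So the rank of $\rho$ at $z$ is the length $\ell(N/N^1)$. The difference
\[\ell(N/N^1)-\ell(VNV^{-1}/N^1)\]
is the sum of the slopes of $f\mapsto VfV^{-1}$ on $N[1/p]$. The isocrystal of all $F$-linear maps $P_{H_k/X}[1/p]\to P_X[1/p]$ is $B\otimes_FN[1/p]$, and the sum of its slopes is $(n-m)\delta-m\delta''$. By \eqref{kappa}, the rank of $\rho$ at $z$ is therefore
\[\kappa+\ell(VNV^{-1}/N^1).\]
Now $(*)$ gives (3). It also shows that this rank equals $\kappa$, which gives (5).

Finally, choose the section $e$ over $A$. The class of $g_e$ in $\mathrm{coker}\,\rho$ vanishes after inverting $p$. This cokernel is $p$-torsion free by (3), so the class is zero. This proves (4).
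\end{proof}

\section{Hodge-Newton filtration for $p$-divisible groups with additional structures}

\begin{proposition}\label{exist}
Let $H$ have signature $\mu$ over $R$ and satisfy (HN) at $m$. Then $H$ has a unique $O$-stable $p$-divisible subgroup $X$ of height $dm$ and dimension $\delta$. If $\tilde H$ is another such group, with the same Newton polygon at each point, then every $O$-linear homomorphism $H\to\tilde H$ sends $X$ into $\tilde X$. In particular, $X$ is $\Lambda$-stable.
\end{proposition}
\begin{proof}
We may assume $\Lambda=O$. By descent and uniqueness, we may assume that $R$ is semiperfect. At a point, let $\nu_1\ge\dots\ge\nu_n$ be the Newton slopes. Then (HN) says
\[\nu_1+\dots+\nu_m=\delta/d,\qquad\nu_m>\nu_{m+1}.\]
So the only possible fiber of $X$ is the subgroup $X_k\subset H_k$ with slopes $\nu_1,\dots,\nu_m$.

\emph{Step 1: uniqueness and functoriality.} Let $X\subset H$ and $\tilde X\subset\tilde H$ be subgroups as in the statement, and put $\tilde Y=\tilde H/\tilde X$. By Proposition \ref{lin}(1), the group $X\oplus\tilde Y$ has signature $\mu$. By Proposition \ref{lin}(2) for this group, $\Phi$ is defined on all of $\Hom_{O\otimes S}(P_X,P_{\tilde Y})$. Its slopes are the numbers $\nu_i-\nu_j>0$, for $i\le m<j$. By Lemma \ref{nil} it has no nonzero fixed point. Hence $\Hom_O(X,\tilde Y)=0$, which gives both assertions.

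\emph{Step 2: the perfect ring $R_{\rm red}$.} Let $\pi$ be a uniformizer of $O$. Put $\cW=O\otimes W(R_{\rm red})$ and $\bar P=P_H/\fn P_H$. We have $\cW=\prod\cW_\upsilon$, where $\upsilon$ runs over the embeddings of the residue field of $F$ in that of $E$. Put $\delta_\upsilon=\sum_{\tau|\upsilon}r'_\tau$ and $\varpi=(\pi^{\delta_\upsilon})_\upsilon\in\cW$.

At a point, an $O\otimes k$-submodule of $(\Lie H_k)_\upsilon$ with $m$ generators has dimension at most $\delta_\upsilon$. To see this, enlarge $k$ and adjoin variables to the ring $A$ of Definition \ref{def}, so that the generators lift. The resulting map $(O\otimes A)_\upsilon^m\to(D/\Fil)_\upsilon$ has zero $(\delta_\upsilon+1)$-st exterior power, as one sees after inverting $p$.

It follows that the exponents of the $m$ largest elementary divisors of $Q_\upsilon\subset P_\upsilon$ have sum at most $\delta_\upsilon$ at each point. So the operator
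\[\psi(x)=(\wedge^m\varphi_1)(\varpi x)\]
on $\wedge_\cW^m\bar P[1/p]$ is integral at each point. Since $\cW/\pi$ is reduced, $\psi$ preserves $\wedge^m_\cW\bar P$.

At a point, the slopes of $\psi$ are the numbers $\delta/d-\nu_{i_1}-\dots-\nu_{i_m}$, for $i_1<\dots<i_m$. So its Fitting decomposition there is $\cL_k\oplus\cL'_k$, where $\psi$ is bijective on $\cL_k=\wedge^mP_{X_k}$, and $\psi^h\cL'_k\subset p\cL'_k$ for $h=d\binom nm$. Thus $\psi^h$ has constant rank one over the reduced ring $\cW/\pi$, and its image there is a direct summand.

Lift this image to a direct summand $\cL_0$ of $\wedge^m\bar P$, and put $\cL_j=\psi^{jh}(\cL_0)$. These are direct summands of rank one, and $\cL_j\equiv\cL_k\bmod p^j$ at each point. The ring $\cW/p^j$ embeds in the product of the rings $O\otimes W_j(k)$ over all points. So the $\cL_j$ converge. Their limit specializes to $\cL_k$ at each point, and hence satisfies the Pl\"ucker relations. We obtain a $\cW$-direct summand $\bar P'\subset\bar P$ that specializes to $P_{X_k}$ at each point.

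\emph{Step 3: lifting.} Write $(P,Q)=(P_H,Q_H)$. By (S1) and (S2), $\bar P'$ lifts to an $O\otimes S$-direct summand $P'$ of $P$. Apply Proposition \ref{lin} to $P'/IP'$. By part (4), there is a complement $P''$ such that the projector $\epsilon$ onto $P'$ preserves $Q$. By part (2), every element of
\[Z=\Hom_{O\otimes S}(P',P'')\subset\End(P)\]
preserves $Q$.

Let $z\in\fn Z$. Then $\epsilon+z$ is a projector onto the graph $P_z$ of $z$. So $\Phi(\epsilon+z)$ is a projector, and its image is generated by $\varphi_1(Q\cap P_z)$. Modulo $\fn$ this image is $\bar P'$, as one checks at each point. Hence $a_z=\epsilon\Phi(\epsilon+z)|_{P'}$ is congruent to $1$ modulo $\fn$, and the image is the graph of
\[\Gamma(z)=(1-\epsilon)\Phi(\epsilon+z)a_z^{-1}\in\fn Z.\]
For $y\in\fn Z$, the additivity of $\Phi$ gives
\begin{equation}\label{diff}
\Gamma(z+y)-\Gamma(z)=(1-\epsilon-\Gamma(z))\,\Phi(y)\,a_{z+y}^{-1}.
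\end{equation}
If $y\in\mathfrak aZ$ for an ideal $\mathfrak a$, the right side lies in $\sigma(\mathfrak a)Z$. By (S2), the sequence $\Gamma^j(0)$ is therefore $p$-adically Cauchy. By (S3), there is $z_0\in\fn Z$ with $\Gamma(z_0)-z_0\in JZ$.

Since $J^2=0$, formula \eqref{diff} gives, for $y\in JZ$,
\[\Gamma(z_0+y)=\Gamma(z_0)+\Theta(y),\qquad\Theta(y)=(1-\epsilon-\Gamma(z_0))\Phi(y)a_{z_0}^{-1}.\]
The last expression defines a $\sigma$-linear endomorphism of $Z$. At a point, it is $y\mapsto V^{-1}yV$ on $\Hom_{O\otimes W(k)}(P_{X_k},P_{H_k/X_k})$, and so it has positive slopes. By Lemma \ref{nil}, we can solve $y-\Theta(y)=\Gamma(z_0)-z_0$ in $JZ$. Then $z=z_0+y$ is fixed by $\Gamma$.

Thus $\varphi_1(Q\cap P_z)$ generates $P_z$, and the pair $(P_z,Q\cap P_z)$ is a direct summand of $(P,Q)$. It is therefore a subdisplay, and the quotient is a display. Theorem \ref{HL} gives the subgroup $X$.
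\end{proof}

\section{Splitting of the Hodge-Newton filtration}

The next theorem is the central step. It needs the contact with the Hodge polygon, but not the break in the Newton polygon.

\begin{theorem}\label{two}
Let $H$ have signature $\mu$ over $R$. Let $X\subset H$ be a $\Lambda$-stable $p$-divisible subgroup of height $dm$ and dimension $d\Hdg_\mu(m)$, and put $Y=H/X$.
\begin{enumerate}
\item $\uHom_\Lambda(Y,X)=T_p\cT$ for a $p$-divisible group $\cT=\cT(Y,X)$ of height $dm(n-m)/s^2$ and dimension $\kappa$. At each point, its slopes are the differences between a slope of $X$ and a slope of $Y$.
\item The sheaf $\Sec$ of $\Lambda$-linear sections of $H\to Y$ is an fpqc torsor under $T_p\cT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\cT[p^a]=T_p\cT/p^a$, being the Tate module of a $p$-divisible group is an fpqc local property of a sheaf. So we may assume that $R$ is semiperfect. We apply Proposition \ref{lin} with $D'=D(X)$. Put
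\[N=\Hom_{\Lambda\otimes S}(P_Y,P_X),\qquad N^1=\{f\in N: f(Q_Y)\subset Q_X\}.\]
The $S$-module $N$ is finite projective, and $N/N^1$ is the image of $\rho$. By part (3) of the proposition, $N/N^1$ is projective over $R$, and the pair $(N,N^1)$ commutes with base change. Define $\varphi_1(f)=\Phi(f)$ on $N^1$ and $\varphi(f)=\Phi(\xi f)$ on $N$. These maps take values in $N$, because $\Phi$ is multiplicative and fixes the action of $\Lambda$.

We claim that $(N,N^1,\varphi,\varphi_1)$ is a display. By Lemma \ref{Phi}, it only remains to show that $\Phi(N^1)$ generates $N$. At a point, $\xi$ maps to $p$, so the image of $N^1$ generates the corresponding module $N^1_k$ over $W(k)$. By part (5) of the proposition, $N_k^1=VN_kV^{-1}$. Since $\Phi(f)=V^{-1}fV$ there, we get $\Phi(N^1_k)=N_k$. The claim follows from (S1) and Nakayama's lemma.

Let $\cT$ be the corresponding $p$-divisible group. Its height and dimension are the ranks of $N$ and $N/N^1$. Its Verschiebung at a point is $f\mapsto VfV^{-1}$, which gives the slopes. Over each semiperfect $R$-algebra, Theorem \ref{HL} identifies $T_p\cT$ with $\{f\in N^1:\Phi(f)=f\}$. By Lemma \ref{Phi} and Theorem \ref{HL}, this is $\Hom_\Lambda(Y,X)$. This proves (1).

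By part (4) of the proposition and the projectivity of $P_Y$, there is a $\Lambda\otimes S$-linear section $e:P_Y\to P_H$ with $e(Q_Y)\subset Q_H$. Then $\Phi(e)$ is also a section, so $c=\Phi(e)-e$ lies in $N$. For $f\in N^1$, the section $e-f$ is a morphism of displays if and only if $\Phi(f)-f=c$. By the exact sequence of Theorem \ref{HL} for $\cT$, this equation has a solution fpqc locally. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{exist} gives $H_{t-1}$. By Proposition \ref{lin}(1), it has signature $(m_{t-1};\min(m_{t-1},r_\tau))$, so it satisfies (HN) at $m_1,\dots,m_{t-2}$. By induction we obtain the filtration and the signatures of the $H^i$. Each $H_i$ is unique by Proposition \ref{exist}.

\emph{The EL case.} Write $\mu^i=(n_i;r^i_\tau)$. If $i<j$ and $r^j_\tau>0$, then $r^i_\tau=n_i$. Hence $\min(n_i,r_\tau^i+r^j_\tau)=r^i_\tau$ for all $\tau$, and Theorem \ref{two} applies to $H^i\subset H^i\oplus H^j$. The group $\cT(H^j,H^i)$ has positive slopes, so it is formal. Put
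\[\cH_a=\bigoplus_i\uHom_\Lambda(H^{i+a},H^i),\qquad\cU_a=1+\bigoplus_{b\ge a}\cH_b.\]
This is a central filtration of $\cU$ with quotients $\cH_a$, which proves (1). A splitting is the same as a family of sections of the maps $H_j\to H^j$. These exist locally by Theorem \ref{two}(2), so $\Spl(H)$ is a $\cU$-torsor.

\emph{The PEL case.} At each point, the subgroup $\lambda^{-1}((H/H_i)^\vee)$ carries the $n-m_i$ largest slopes. By uniqueness it equals $H_{t-i}$. So $\lambda$ induces a polarization $\lambda_0$ of $\gr H$. The anti-involution $y^\dagger=\lambda_0^{-1}y^\vee\lambda_0$ preserves each $\cH_a$. We claim:
\begin{itemize}
\item[(a)] every section $y$ of $\cH_a$ with $y^\dagger=y$ is locally of the form $w+w^\dagger$;
\item[(b)] $\cH_a^-=\{y:y^\dagger=-y\}$ is the Tate module of a formal $p$-divisible group.
\end{itemize}

In the first two cases of (P), there is $\theta\in O$ with $\theta+\theta^*=1$. Then $w=\theta y$ proves (a). The map $y\mapsto y-\theta(y+y^\dagger)$ is a projector onto $\cH_a^-$, which proves (b).

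In the third case, both claims are clear for two summands of $\cH_a$ that are exchanged by $\dagger$. Consider a summand $\uHom_O(H^j,H^i)$ with $i+j=t+1$. Here all $r_\tau$ equal $n/2$, and $m_{j-1}\ge n/2$, so $H^j$ is \'etale. Locally, choose an $O$-basis of its Tate module. The summand then consists of square matrices with entries in the torsion free sheaf $\Hom_{\Z_p}(O,T_p\mu_{p^\infty})$, and $\dagger$ is minus the transpose. An invariant matrix has zero diagonal, and we take for $w$ its upper triangular part. The anti-invariant matrices are the symmetric ones. This proves (a) and (b).

Write $\cU^{\rm EL}_a$ for the groups of the EL case. Let $u\in\cU_a^{\rm EL}$ satisfy $u^\dagger=u$. By (a), its component in $\cH_a$ is locally $w+w^\dagger$, and then $(1-w)^\dagger u(1-w)\in\cU^{\rm EL}_{a+1}$. Repeating this step, we find locally
\begin{equation}\label{norm}
v\in\cU_a^{\rm EL}\quad\text{with}\quad v^\dagger uv=1.
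\end{equation}
Given a $\Lambda$-linear splitting $e$, apply \eqref{norm} to $u=\lambda_0^{-1}e^\vee\lambda e$. The splitting $ev$ respects the polarizations. So $\Spl(H)$ is a torsor under $\cU=\{v\in\cU_1^{\rm EL}:v^\dagger v=1\}$.

Put $\cU_a=\cU\cap\cU_a^{\rm EL}$. Then $\cU_a/\cU_{a+1}$ embeds in $\cH_a^-$. For $y\in\cH^-_a$, apply \eqref{norm} to $(1+y)^\dagger(1+y)=1-y^2\in\cU^{\rm EL}_{a+1}$. The element $(1+y)v\in\cU_a$ lifts $y$. Hence $\cU_a/\cU_{a+1}=\cH_a^-$, and (b) gives (1).

\emph{End of the proof.} In both cases, $\Spl(H)$ is a tower of torsors under the groups $T_p\cT_a=\varprojlim\cT_a[p^j]$. Each $\cT_a[p^j]$ is finite locally free with connected fibers. So $\Spl(H)\to\Spec R$ is affine, faithfully flat, and a universal homeomorphism. If $R$ is perfect, this morphism becomes an isomorphism after perfection \cite[Lemma 3.8]{BS}, so it has exactly one section. This proves (2).

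For (3), a graded object has signature $\mu$ and satisfies (HN). Both conditions are fpqc local, so they hold for its twist by any $\cU$-torsor. By (2), twisting is quasi-inverse to $H\mapsto(\gr H,\Spl(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $T_X,T_Y,T_H$ for the Tate modules over $C$. They are projective over $\Lambda$.

Assume (1). To prove (2), we may take $K'=K$. We may also take $a<\infty$, since extensions are unique. By Theorem \ref{two}, the injection
\[T_p\cT(O_C)=\Hom_\Lambda(Y_{O_C},X_{O_C})\to\Hom_\Lambda(T_Y,T_X)\]
is a map between lattices of the same rank. A homomorphism that kills $Y[p](C)$ kills $Y[p]$, by flatness, and so is divisible by $p$. Hence this injection is bijective.

Let $\Sec_a$ be the quotient of $\Sec$ by $p^aT_p\cT$. It is a $\cT[p^a]$-torsor, hence a finite flat $O_K$-scheme. It maps to the sheaf of $\Lambda$-linear sections of $H[p^a]\to Y[p^a]$. The induced map from $\Sec_a(O_C)$ to the set of $\Lambda$-linear sections of $T_H/p^a\to T_Y/p^a$ is a map of torsors under $\Hom_\Lambda(T_Y,T_X)/p^a$. So it is a Galois equivariant bijection. A section over $K$ therefore comes from a point of $\Sec_a(K)=\Sec_a(O_K)$. This proves (2).

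Clearly (2) implies (3). Assume (3). Every $f\in\Hom_\Lambda(T_Y,T_X)$ is a difference of two sections, so it comes from a homomorphism over $O_C$. It therefore respects the Hodge-Tate filtrations $\Lie(\cdot)\otimes C(1)\subset T_{(\cdot)}\otimes C$; see \cite[Theorem B]{SW}. By linearity, so does every $B\otimes_{\Q_p}C$-linear map $T_Y\otimes C\to T_X\otimes C$. Each $B\otimes_{F,\tau}C$ is a matrix algebra. Hence for each $\tau$, either $(\Lie Y\otimes C)_\tau=0$, or $(\Lie X\otimes C)_\tau$ has the maximal dimension $m=\mathrm{ht}\,X/d$. In both cases $(\Lie X\otimes C)_\tau$ has dimension $\min(m,r_\tau)$. This is (1).
\end{proof}

\begin{remark}\label{rem}
(1) Over $O_K$, the Newton and Hodge polygons of the $H^i$ are the successive parts of those of $H$, by construction. The corresponding assertion of \cite{Sh} for Harder-Narasimhan polygons also follows. Indeed, $H_{O_C}\simeq\bigoplus H^i_{O_C}$, and the Harder-Narasimhan polygon of $H^i$ lies below $\Hdg_{\mu^i}$, with the same end point \cite[Theorem 1.1]{BM}. So the Harder-Narasimhan slopes of $H^i$ are at least those of $H^{i+1}$.

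(2) Without (P), there may be no splitting that respects $\lambda$. Take $p=2$, $\Lambda=\Z_2$ and $H=\mu_{2^\infty}\oplus\Q_2/\Z_2$ over $O_C$. Let $\lambda$ be the symmetric polarization with Gram matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ on $T_H$. An isotropic complement to $\mu_{2^\infty}$ would make a generator of $T_2\mu_{2^\infty}(O_C)$ divisible by $2$. This is impossible on any faithfully flat cover of $O_C/4$.
\end{remark}

\section{Application to the geometry of some non-basic Rapoport-Zink spaces}

Let $\breve O$ be the ring of integers in the completion of the maximal unramified extension of $E$. For an $\breve O$-algebra $R$, put $\bar R=R\otimes_{\breve O}\overline{\mathbb F}_p$. Let $\Sigma$ be a $p$-divisible group with additional structures over $\overline{\mathbb F}_p$, of signature $\mu$, satisfying (HN). By Theorem \ref{A}, we have $\Sigma=\bigoplus\Sigma^i$ canonically. We define three sheaves.
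\begin{itemize}
\item $\cM(R)$ is the set of isomorphism classes of pairs $(H,\beta)$. Here $H$ is a $p$-divisible group with additional structures over $R$, of signature $\mu$, and $\beta:\Sigma_{\bar R}\to H_{\bar R}$ is a $\Lambda$-linear quasi-isogeny. In the PEL case, $\beta$ respects the polarizations up to a locally constant power of $p$.
\item $\cP(R)$ is defined in the same way, with $H$ a graded object and $\beta$ graded.
\item $\tU(R)$ is the group $1+\bigoplus_{i<j}\Hom_\Lambda(\Sigma^j_{\bar R},\Sigma^i_{\bar R})[1/p]$. In the PEL case we take the subgroup preserving the polarization.
\end{itemize}
If $\Lambda=O$ is unramified, $\cM$ and $\cP$ are the formal schemes studied in \cite{Man,Sh}. In general, $\cM$ is the Rapoport-Zink functor of \cite{RZ} with the signature condition of Definition \ref{def}. By Remark \ref{sign}, this condition loses no points with values in $p$-torsion free $p$-adic rings.

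\begin{proof}[Proof of Theorem \ref{C}]
For $(H,\beta)\in\cM(R)$, the group $H$ satisfies (HN). By Proposition \ref{exist}, $\beta$ and $\beta^{-1}$ respect the Hodge-Newton filtrations. This defines $\gr:\cM\to\cP$.

Quasi-isogenies lift uniquely from $\bar R$ to $R$. So over $\cP$, conjugation by $\beta$ identifies $\tU$ with the group of unipotent self-quasi-isogenies of the universal graded object. In particular $\cU\subset\tU$ over $\cP$. Define $\tU_a$ in the same way as $\cU_a$. Then $\cU\cap\tU_a=\cU_a$. The proof of Theorem \ref{A}(1), with $p$ inverted, gives $\tU_a/\tU_{a+1}=T_p\cT_a[1/p]$.

Consider the following morphism over $\cP$:
\[\cP\times\tU\to\cM,\qquad((H^\bullet,\beta),u)\mapsto(H^\bullet,\beta u).\]
A point of its fiber over $(H,\beta)$ is the same as a splitting $e:\gr H\to H$; the corresponding element of $\tU$ is $u=(e\circ\gr\beta)^{-1}\beta$. So this fiber is $\Spl(H)$. By Theorem \ref{A}(2), we get $\cM=\cU\backslash(\cP\times\tU)$.

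Put $\cM_a=\cU\,\tU_{a+1}\backslash(\cP\times\tU)$. The group $\tU_a/\tU_{a+1}$ is central in $\tU/\tU_{a+1}$. So it acts transitively on the fibers of $\cM_a\to\cM_{a-1}$, with stabilizer $\cU_a/\cU_{a+1}$. Thus this morphism is a torsor under $T_p\cT_a[1/p]/T_p\cT_a=\cT_a$. For $a=1$, the unit of $\tU$ trivializes it.
\end{proof}

In the original setting of \cite{Sh,Mar}, we obtain Serre-Tate parameters.

\begin{corollary}
Let $K|\Q_p$ be a complete discretely valued field with perfect residue field $k$. Let $H^1\oplus H^2$ be a graded object of EL type over $O_K$. Then the $\Lambda$-linear extensions of $H^2$ by $H^1$ are classified by $\cT(H^2,H^1)(O_K)=\varprojlim_j\cT(H^2,H^1)(O_K/p^j)$.
\end{corollary}
\begin{proof}
Every extension has signature $\mu$, by Remark \ref{sign}. By Theorem \ref{A}, extensions correspond to torsors under $T_p\cT$. The unique splitting over $k$ lifts uniquely to a splitting up to isogeny over $O_K/p^j$. So the induced torsor under $T_p\cT[1/p]$ has exactly one trivialization over that ring. Torsors under $T_p\cT$ with such a trivialization are classified by the points of $T_p\cT[1/p]/T_p\cT=\cT$. Now pass to the limit over $j$.
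\end{proof}

\begin{example}
For the unitary Shimura varieties of \cite{BW}, we have $F=\Q_{p^2}$ and $(r_\tau)=(1,n-1)$. The non-basic Newton polygons are indexed by $1\le m\le n/2$. They have slopes $\frac12+\frac1{2m}$, $\frac12$, $\frac12-\frac1{2m}$, with lengths $m$, $n-2m$, $m$. All of them satisfy (HN) at $m$ and $n-m$.

Suppose $2m<n$. The involution $\dagger$ exchanges the two summands of $\cH_1$, and $\cH_2\simeq O\otimes\cH_2^-$. By Theorem \ref{two}, $\cT_1$ has slope $\frac1{2m}$ and dimension $n-2m$, while $\cT_2$ has slope $\frac1m$ and dimension $m$. So $\cM$ is a $\cT_2$-torsor over the group $\cT_1$, which lies over the $(m-1)$-dimensional space $\cP$. The $\mu$-ordinary theory covers only $m=1$.
\end{example}

\section{The case of a reductive group}

Let $G$ be a smooth affine group scheme over $\Z_p$. Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\Q_p$. In this section, $\mu$ denotes a cocharacter of $G_{\mathcal O}$ whose weights on $\Lie G$ are at most $1$, and $R$ is an $\mathcal O$-algebra. A \emph{$(G,\mu)$-aperture of level $a$} over $R$ is a $G$-torsor of type $\mu$ on $R^{\rm syn}\otimes\Z/p^a$, where $R^{\rm syn}$ is the syntomification \cite[\S1.2]{GM}. These form a stack $\BT^{G,\mu}_a$, and we put $\BT^{G,\mu}_\infty=\varprojlim\BT_a^{G,\mu}$.

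An aperture attaches a vector bundle to each representation of $G$. Its Hodge-Tate weights are the weights of $\mu$; the Breuil-Kisin twist $\{1\}$ has weight $1$. We use three results of \cite{GM}.
\begin{itemize}
\item[(G1)] (Theorem D) For $a<\infty$, $\BT^{G,\mu}_a$ is a smooth $p$-adic formal Artin stack with affine diagonal. The truncation maps are smooth and surjective.
\item[(G2)] (Theorems A and C) Taking sections is an equivalence from vector bundles of rank $h$ on $R^{\rm syn}\otimes\Z/p^a$ with weights in $\{0,1\}$ to truncated Barsotti-Tate groups of level $a$ and height $h$. The trivial line bundle gives $\Z/p^a$.
\item[(G3)] (Theorem G) Let $R'\to R$ be a thickening with nilpotent divided powers. Let $G^-\subset G_{\mathcal O}$ be the subgroup defined by the weights $\le0$. An aperture over $R$ defines a $G$-torsor over $R'\otimes^{\mathbb L}\Z/p^a$, together with a reduction to $G^-$ over $R\otimes^{\mathbb L}\Z/p^a$. The lifts of the aperture to $R'$ correspond canonically to the lifts of this reduction.
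\end{itemize}

Now let $G$ be reductive, so that $\mu$ is minuscule. Let $\sP=\sM\sN$ be a parabolic subgroup over $\Z_p$, with a Levi decomposition. Assume that $\mu$ factors through $\sM$ and has weights in $\{0,1\}$ on $\Lie\sN$. We say that an aperture satisfies (HN) if, at every point, it is induced from an $(\sM,\mu)$-aperture for which the group attached to $\Lie\sN$ is connected.

For $a=\infty$, connectedness means that the Newton cocharacter is positive on the roots of $\sN$. So this is the usual condition on the Newton and Hodge points, by the Hodge-Newton decomposition over a field (\cite{Ko,MV}, \cite[Theorem 2.5.4]{CKV}).

\begin{theorem}\label{D}
Let $1\le a\le\infty$, and let $\cQ\in\BT^{G,\mu}_a(R)$ satisfy (HN).
\begin{enumerate}
\item $\cQ$ has a unique reduction to a $(\sP,\mu)$-aperture $\cQ_\sP$.
\item If $a<\infty$, the reductions of $\cQ_\sP$ to $\sM$ form a finite locally free $R$-scheme of degree $p^{a\dim\sN}$. It is a torsor under a group scheme that depends only on $\cQ_\sP/\sN$. This group is an iterated central extension of connected truncated Barsotti-Tate groups of level $a$.
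\item If $a=\infty$, these reductions form a faithfully flat affine $R$-scheme.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume $a<\infty$. Let $\mathcal Z$ be the fiber of $\BT^{\sP,\mu}_a\to\BT_a^{G,\mu}$ over $\cQ$. The whole weight $1$ space of $\Lie G$ lies in $\Lie\sP$, so $\sP/\sP^-\to G/G^-$ is \'etale. Apply (G3) to square-zero thickenings with trivial divided powers. Together with (G1), this shows that $\mathcal Z$ is formally \'etale and locally of finite presentation over $R$. It therefore suffices to show that its groupoid of $k$-points over each point of $R$ is a singleton. This groupoid is nonempty by (HN).

The stack $k^{\rm syn}\otimes\Z/p^a$ is obtained from $[\Spec(W_a(k)[u,v]/(uv-p))/\mathbb G_m]$ by gluing the loci $u\neq0$ and $v\ne0$. Each of these is a copy of $\Spec W_a(k)$, and their union is schematically dense. A reduction to $\sP$ is a section of $\cQ_k/\sP$. So it has no automorphisms, and it is determined by its restriction to $W_a(k)$.

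Let $\mathsf V$ be the dual of the module of sections of a very ample power of the anticanonical bundle of $G/\sP$. It has a direct summand $\mathsf L$ of rank one whose stabilizer is $\sP$. Let $\chi$ be the character of $\mathsf L$, and put $w=\langle\chi,\mu\rangle$. The representation $\mathsf V[1/p]$ is irreducible of highest weight $\chi$. So each weight of $\mathsf V/\mathsf L$ is $\chi$ minus a nonempty sum of roots of $\sN$.

Let $\mathcal V$ be the bundle attached to $\mathsf V$ and $\cQ_k$, twisted by $\{-w\}$. Its weights are $\le0$. So its restriction to $W_a(k)$ carries a functorial Frobenius endomorphism $\psi$. Every $(\sP,\mu)$-reduction defines a line subbundle $\cL\subset\mathcal V$ of weight $0$, on which $\psi$ is bijective.

Consider the reduction given by (HN), with line $\cL_0$. By (G1), its $\sM$-aperture lifts to infinite level; let $\nu$ be the Newton cocharacter of a lift. We have $\langle\chi,\nu\rangle=w$, and $\nu$ is positive on the roots of $\sN$. Hence $\psi$ is nilpotent on $\mathcal V/\cL_0$ over $W_a(k)$. Every line $\cL$ as above is therefore contained in $\cL_0$ over $W_a(k)$, and so equals it. This proves (1).

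(2) Let $\mathcal N$ be the twist of $\sN$ by the $\sM$-torsor $\cQ_\sP/\sN$. The reductions to $\sM$ are the sections of a torsor $\mathcal S$ under $\mathcal N$ on $R^{\rm syn}\otimes\Z/p^a$. The group $\sN$ has an $\sM$-stable central filtration whose quotients are vector groups with linear action \cite[XXVI, 2.1]{SGA}. So $\mathcal N$ has a central filtration $(\mathcal N_i)$ whose quotients $\mathcal E_i=\mathcal N_i/\mathcal N_{i+1}$ are vector bundles with weights in $\{0,1\}$.

Let $\mathcal E$ be any such bundle, of rank $h$. An $\mathcal E$-torsor is the fiber over $1$ in an extension $\mathcal E'$ of the trivial line bundle by $\mathcal E$. By (G2), the sections of $\mathcal E'$ form a finite locally free group of order $p^{a(h+1)}$. It maps to $\Z/p^a$, with kernel of order $p^{ah}$. Each fiber of this map is open and closed, and at each point it is empty or has degree $p^{ah}$. Counting degrees shows that no fiber is empty. So the sections of the torsor form a finite locally free scheme of degree $p^{ah}$.

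Suppose that the sections of $\mathcal S/\mathcal N_i$ are represented by a finite locally free $R$-scheme. Over that scheme, the lifts of the universal section to $\mathcal S/\mathcal N_{i+1}$ are the sections of an $\mathcal E_i$-torsor. By induction, the sections of $\mathcal S$ form a finite locally free scheme of degree $p^{a\dim\sN}$. It is therefore a torsor under the group of sections of $\mathcal N$. The same argument shows that sections of $\mathcal E_i$ lift locally to $\mathcal N_i$. So this group is an iterated central extension of the groups attached to the $\mathcal E_i$, which are connected by (HN).

(3) The functor of reductions is the limit of the schemes in (2). A filtered colimit of faithfully flat algebras is faithfully flat.
\end{proof}

\begin{thebibliography}{CKV}

\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

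\bibitem[BM]{BM} S. Bijakowski, A. Marrama, \emph{The integral Hodge polygon for $p$-divisible groups with endomorphism structure}, arXiv:2303.06166.

\bibitem[BW]{BW} O. B\"ultel, T. Wedhorn, \emph{Congruence relations for Shimura varieties associated to some unitary groups}, J. Inst. Math. Jussieu 5 (2006).

\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem[CKV]{CKV} M. Chen, M. Kisin, E. Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. 151 (2015).

\bibitem[GI]{GI} I. Gaisin, N. Imai, \emph{Non-semi-stable loci in Hecke stacks and Fargues' conjecture}, arXiv:1608.07446.

\bibitem[GM]{GM} Z. Gardner, K. Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.

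\bibitem[Ha]{Ha} D. Hansen, \emph{Moduli of local shtukas and Harris's conjecture}, Tunis. J. Math. 3 (2021).

\bibitem[HL]{HL} M. Hoff, E. Lau, \emph{Sheared displays and $p$-divisible groups}, arXiv:2601.12565.

\bibitem[Ho]{Ho} S. Hong, \emph{On the Hodge-Newton filtration for $p$-divisible groups of Hodge type}, Math. Z. 291 (2019).

\bibitem[Ka]{Ka} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. (2003).

\bibitem[MY]{MY} K. Madapusi, A. Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Man]{Man} E. Mantovan, \emph{On non-basic Rapoport-Zink spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[MV]{MV} E. Mantovan, E. Viehmann, \emph{On the Hodge-Newton filtration for $p$-divisible $\mathcal O$-modules}, Math. Z. 266 (2010).

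\bibitem[Mar]{Mar} A. Marrama, \emph{Hodge-Newton filtration for $p$-divisible groups with ramified endomorphism structure}, Doc. Math. 27 (2022).

\bibitem[Mo]{Mo} B. Moonen, \emph{Serre-Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[RZ]{RZ} M. Rapoport, T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem[SGA3]{SGA} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, 1970.

\bibitem[SZ]{SZ} A. Shankar, R. Zhou, \emph{Serre-Tate theory for Shimura varieties of Hodge type}, arXiv:1612.06456.

\bibitem[Sh]{Sh} X. Shen, \emph{On the Hodge-Newton filtration for $p$-divisible groups with additional structures}, Int. Math. Res. Not. (2014); arXiv:1203.2541.

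\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
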